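\documentclass{llncs}
\usepackage{tikz}

\begin{document}

\mainmatter

\title{Corners and Colors, Faces and Switches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}\noindent
In a cased drawing of a graph, one edge passes over the other at every
crossing. A switch occurs where an edge changes between passing over and
passing under. Eppstein, van Kreveld, Mumford, and Speckmann showed that the
total number of switches can be minimized in $O(qk+q^{5/2}\log^{3/2}k)$ time
for a drawing with $k$ crossings and $q$ odd face polygons. We give a simpler
proof. It connects the corners of the crossings by curves, two-colors the
resulting map, and reads an optimal casing off the colors.
\end{abstract}

\section{Introduction}

A crossing in a graph drawing is easier to read if one of the two edges is
drawn with a small gap, so that it seems to pass under the other. This is
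called \emph{casing}. An edge that keeps changing between over and under is
hard to follow, so one would like to have few such changes. Eppstein, van
Kreveld, Mumford, and Speckmann~\cite{ekms} proved that the best casing in
this sense can be found by a minimum weight matching of faces. In this paper
we prove their theorem by a direct construction.

\paragraph{\bfseries Definitions.}
Let $D$ be a straight-line drawing with $m$ edges and $k$ crossings, in which
no edge passes through a vertex and no three edges cross in one point. A
\emph{casing} chooses for every crossing which edge is on top. We work in the
\emph{weaving model}, where these choices are independent. A \emph{link} is
the part of an edge between two consecutive crossings. It is a \emph{switch}
if the edge is on top at exactly one of the two. The problem
{\sc MinTotalSwitches} asks for a casing with the fewest switches.

As in~\cite{ekms}, we shorten each edge slightly, so that it has two
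\emph{free ends} and meets other edges only in crossings. We also discard the
edges without crossings. Neither step affects any crossing or link. The
resulting \emph{arrangement} has size $O(k)$. Its crossings divide the edges
into \emph{segments}, and its edges divide the plane into \emph{faces}, one of
which is unbounded. A segment that is not a link leads to a free end, and so
has the same face on both sides.

The \emph{face polygon} of a bounded face is the outer boundary of its
closure. It is \emph{odd} if the number of segments on it plus the number of
free ends inside it is odd. We write $q$ for the number of odd face
polygons.\footnote{The definition in~\cite{ekms} is worded for faces whose
closure has no holes, and there it agrees with ours. Faces with holes cannot
be left out: two separate triangles of crossing edges, each with a small
quadrilateral of crossing edges floating inside, need two switches, although
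the only faces without holes are the quadrilaterals. One could instead count,
for each face, the segments on all boundaries of its closure and the free ends
in the face itself. By the count in Lemma~\ref{lem:q}, this gives exactly the
odd faces of Section~\ref{sec:switches}, so Theorem~\ref{thm:main} holds under
that reading as well.}

\paragraph{\bfseries Related work.}
The theorem and the matching algorithm are those of Eppstein et
al.~\cite{ekms}. Their proof starts from the graph that records which edges
cross. They relate its odd cycles to odd polygons, and odd polygons to odd
face polygons, to characterize the drawings that need no switch. They then
apply this characterization to drawings in which some segments have been cut.

Matching odd faces is an older idea. It underlies Hadlock's planar maximum cut
algorithm~\cite{hadlock} and the computation of ground states of planar spin
glasses~\cite{bmru}; see~\cite{gf} for a recent account. It also solves the
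closely related problem of via minimization in two-layer
wiring~\cite{ckc,molitor,pinter}. One can approach {\sc MinTotalSwitches} along
these lines by encoding casings as cuts in a signed planar graph and dualizing
the cuts to $T$-joins. The set $T$ must then still be related to the odd face
polygons.

We borrow three elementary ideas. The walk in Lemma~\ref{lem:lower} extends
the argument of~\cite{ekms} for faces without vertices. Pairing odd nodes by
trails is standard from the Chinese postman problem~\cite{ej}. Obtaining
crossing orders from a checkerboard coloring is the classical way to make a
knot diagram alternate. In that argument one colors the faces of the diagram
itself, whereas we color those of an auxiliary map.

\paragraph{\bfseries Results.}
We obtain the time bound of~\cite{ekms} for all drawings, connected or not.
The algorithm is correct by two independent one-paragraph lemmas. The first
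turns a casing into a pairing of faces by walking around each face. The second
turns a pairing into a casing by two-coloring the plane. We need no graph of
crossing edges, no characterization of switch-free drawings, no cutting of the
drawing, and no reduction to a cut problem. A third lemma, a parity count
similar to one in~\cite{ekms}, serves only to express the running time in
terms of $q$. The outside results used are the Jordan curve theorem for
polygons and, as in~\cite{ekms}, a matching algorithm. Like that paper, we do
not charge for building the arrangement, which takes $O(m\log m+k)$
time~\cite{ce}. Section~\ref{sec:switches} contains the whole proof.

\section{Minimizing switches}\label{sec:switches}

Every crossing forms four angles, which we call \emph{corners}. A face is
\emph{odd} if it has an odd number of corners. There are $4k$ corners in all,
so the number of odd faces is even.

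The \emph{dual graph} $D^*$ has a node for every face and an arc across every
link; we identify the arc with the link. A link with the same face on both
sides gives a loop, which adds two to the degree. The graph $D^*$ is
connected, since only links separate different faces. A \emph{pairing} splits
the odd faces into pairs and joins each pair by a walk in $D^*$. Its
\emph{length} is the total length of these walks.

\begin{lemma}\label{lem:lower}
If a casing has $s$ switches, then some pairing has length at most~$s$.
\end{lemma}
\begin{proof}
Walk around each boundary component of a face $f$, and keep track of whether
the current edge is above or below. This changes at every corner, where we
move to the other edge of the crossing, and along every switch. It changes
nowhere else: at a free end we just turn and go back along the same edge. A
closed walk makes an even number of changes. So in the subgraph of $D^*$
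formed by the switches, $f$ has odd degree exactly if $f$ is an odd face. Now
start at a node of odd degree in this subgraph and follow unused arcs until we
are stuck, which can happen only at another node of odd degree. Delete this
trail and repeat. The trails form a pairing and use each switch at most
once.\qed
\end{proof}

\begin{lemma}\label{lem:upper}
For every pairing there is a casing whose switches are exactly the links that
the pairing uses an odd number of times.
\end{lemma}
\begin{proof}
Choose a center point in every face, and join it by a curve within the face to
each corner of the face. Draw each walk of the pairing as a curve from center
to center that meets $D$ only by crossing the links of the walk. Take all
curves polygonal and in general position, so that they form a plane graph.
Every degree in this graph is even: four curves end at a crossing of $D$, and
a center receives one curve per corner, plus one more if its face is odd. The
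graph therefore splits into edge-disjoint cycles. Color a point off the curves
\emph{gray} if it lies inside an odd number of these cycles, and \emph{white}
otherwise, so that the color changes exactly when we cross a curve. Around a
crossing of $D$ the four segments alternate with the four curves. Hence near
the crossing one edge is gray and the other is white
(see Fig.~\ref{fig:color}). Put the gray edge on top. A link is now a switch
exactly if its two ends differ in color, that is, if the walks cross it an odd
number of times.\qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
  \fill[black!18] (0,0) -- (-1,1) -- (-1,-1) -- cycle;
  \fill[black!18] (0,0) -- (1,1) -- (2,1) -- (2,-1) -- (1,-1) -- cycle;
  \fill[black!18] (4,0) -- (3,1) -- (5,1) -- cycle;
  \fill[black!18] (4,0) -- (3,-1) -- (5,-1) -- cycle;
  \draw[dashed] (-1,-1) -- (1,1) (-1,1) -- (1,-1);
  \draw[dashed] (3,-1) -- (5,1) (3,1) -- (5,-1);
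  \draw[dashed] (2,-1) -- (2,1);
  \draw[line width=1.6pt] (-1,0) -- (3.8,0) (4.2,0) -- (5,0);
  \draw[line width=1.6pt] (0,-1) -- (0,-0.2) (0,0.2) -- (0,1);
  \draw[line width=1.6pt] (4,-1) -- (4,1);
\end{tikzpicture}
\caption{The coloring near one link. Edges are solid and curves are dashed. At
each crossing the edge in the gray area is on top. The curve in the middle
belongs to the pairing and makes the link a switch.}
\label{fig:color}
\end{figure}

\noindent
By these two lemmas, the minimum number of switches equals the minimum length
of a pairing. To bound the running time we compare odd faces with odd face
polygons.

\begin{lemma}\label{lem:q}
There are at most $2q$ odd faces.
\end{lemma}
\begin{proof}
Consider a face polygon with $b$ segments on it, and with $i$ segments, $v$
free ends, and $c$ corners inside it. Walking around all faces inside it makes
$b+2i$ segment traversals, each finishing at a corner or a free end. Thus
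$b+2i=c+v$, and the polygon is odd exactly if it contains an odd number of
corners. For a face without holes, this says that the face is odd exactly if
its polygon is.

In general, two face polygons are nested or have disjoint interiors. A face is
what remains of its polygon (or of the plane, with its $4k$ corners, if the
face is unbounded) when we remove the maximal face polygons properly inside.
So if the face is odd, then its own polygon or one of the removed polygons is
odd. A polygon plays these roles for only two faces: its own and the one
directly around it.\qed
\end{proof}

\noindent
We use the algorithm of Gabow and Tarjan~\cite{gt}. In a complete graph with
an even number $t$ of nodes and integer weights between $0$ and $W$, it finds
a perfect matching of minimum weight in $O(t^{5/2}\sqrt{\log t}\,\log(tW))$
time.

\begin{theorem}\label{thm:main}
Given the arrangement of a drawing with $k$ crossings and $q\ge1$ odd face
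polygons, a casing with the fewest switches in the weaving model can be found
in $O(qk+q^{5/2}\log^{3/2}k)$ time. If $q=0$, then a casing without switches
can be found in $O(k)$ time.
\end{theorem}
\begin{proof}
Build $D^*$ and count the corners of each face in $O(k)$ time. The number $t$
of odd faces satisfies $t\le 2q$ by Lemma~\ref{lem:q}, and $t\le4k$.
Breadth-first search from each odd face finds shortest paths between all of
them in $O(qk)$ time. Their lengths are at most $2k$, as there are at most
$2k$ links. A minimum weight perfect matching for these lengths gives a
shortest pairing in $O(q^{5/2}\log^{3/2}k)$ time. Mark the links that it uses
an odd number of times, in $O(qk)$ time. (If $q=0$, the pairing is empty and
nothing is marked.)

By Lemma~\ref{lem:upper} the marked links are the switches of some casing, and
by Lemma~\ref{lem:lower} this casing is optimal. We need not draw the curves
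to find it. Since we know which links are switches, the order at one end of a
link determines the order at the other. So we order one crossing in each
connected component of the arrangement and propagate along the links, in
$O(k)$ time. The first choice does not matter, because reversing all crossings
of a component preserves its switches.\qed
\end{proof}

\section{Conclusions and Open Problems}

We showed that an optimal casing can be read off a two-coloring of the plane,
once the odd faces are paired by shortest paths. Any matching algorithm can be
used for the pairing. For example, that of Duan, Pettie, and Su~\cite{dps}
takes $O(t^{5/2}\log(tW))$ time and lowers the second term of
Theorem~\ref{thm:main} to $q^{5/2}\log k$. The coloring does not control
cyclic overlaps among edges or the number of switches on a single edge. It
would be interesting to know whether it can help with the two corresponding
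questions of~\cite{ekms}: minimizing switches when the edges must have a
global top-to-bottom order, and minimizing the largest number of switches on
an edge.

\begin{thebibliography}{11}

\bibitem{bmru}
I.~Bieche, R.~Maynard, R.~Rammal, and J.~P. Uhry.
On the ground states of the frustration model of a spin glass by a matching
method of graph theory.
{\em J. Phys. A}, 13:2553--2576, 1980.

\bibitem{ce}
B.~Chazelle and H.~Edelsbrunner.
An optimal algorithm for intersecting line segments in the plane.
{\em J. ACM}, 39(1):1--54, 1992.

\bibitem{ckc}
R.-W. Chen, Y.~Kajitani, and S.-P. Chan.
A graph-theoretic via minimization algorithm for two-layer printed circuit
boards.
{\em IEEE Trans. Circuits and Systems}, 30(5):284--299, 1983.

\bibitem{dps}
R.~Duan, S.~Pettie, and H.-H. Su.
Scaling algorithms for weighted matching in general graphs.
{\em ACM Trans. Algorithms}, 14(1), 2018. arXiv:1411.1919.

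\bibitem{ej}
J.~Edmonds and E.~L. Johnson.
Matching, Euler tours and the Chinese postman.
{\em Math. Programming}, 5:88--124, 1973.

\bibitem{ekms}
D.~Eppstein, M.~van Kreveld, E.~Mumford, and B.~Speckmann.
Edges and switches, tunnels and bridges.
arXiv:0705.0413, 2007 (the version discussed here). Journal version:
{\em Comput. Geom. Theory Appl.}, 42(8):790--802, 2009.

\bibitem{gt}
H.~N. Gabow and R.~E. Tarjan.
Faster scaling algorithms for general graph-matching problems.
{\em J. ACM}, 38(4):815--853, 1991.

\bibitem{gf}
M.~Glass and M.~Feder.
Maximum cut algorithms and upper bounds for planar and toroidal graphs.
arXiv:2606.28478, 2026.

\bibitem{hadlock}
F.~Hadlock.
Finding a maximum cut of a planar graph in polynomial time.
{\em SIAM J. Comput.}, 4(3):221--225, 1975.

\bibitem{molitor}
P.~Molitor.
On the contact-minimization-problem.
In {\em Proc. STACS 87}, LNCS 247, pages 420--431. Springer, 1987.

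\bibitem{pinter}
R.~Y. Pinter.
Optimal layer assignment for interconnect.
{\em J. VLSI and Computer Systems}, 1(2):123--137, 1984.

\end{thebibliography}

\end{document}
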